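\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\PST}{\mathbf{PST}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Griff}{\operatorname{Griff}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\alg}{{\mathrm{alg}}}
\newcommand{\nr}{{\mathrm{nr}}}
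\newcommand{\eff}{{\mathrm{eff}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\by}{\xrightarrow}
\newcommand{\iso}{\by{\sim}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Th}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Derived unramified cohomology of $\bG_m$ via pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Kahn and Sujatha which computes the derived unramified cohomology of $\bG_m$ on smooth projective varieties. It uses neither Poincar\'e duality, nor the comparison of motivic cohomology with Chow groups in weight $>1$, nor the theorem of Ayoub and Barbieri-Viale on Chow sheaves. Instead, we cut a family of curves by an explicit pencil of divisors.
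\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $F$ be an algebraically closed field of any characteristic. Let $\DM^\eff$ be the unbounded category of effective motivic complexes over $F$, with integral coefficients and for the Nisnevich topology. Call $K\in\DM^\eff$ \emph{birational} if $H^*(U,K)\iso H^*(U',K)$ whenever $U'$ is a dense open subset of a smooth variety $U$. Kahn and Sujatha showed in \cite{KS2} that the inclusion of the full subcategory of birational complexes has a right adjoint $R_\nr$. For a homotopy invariant sheaf with transfers $\sF$, put $R^q_\nr\sF=\sH^q(R_\nr\sF)$; for $q=0$ this is the unramified part of $\sF$. Our aim is a simpler proof of their computation for the sheaf of units \cite[Th.~1]{KS}:

\begin{Th}[Kahn--Sujatha]\label{T1}
For a connected smooth projective variety $X$ over $F$, the following hold.
\begin{enumerate}
\item[(i)] $R^0_\nr\bG_m(X)=F^*$.
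\item[(ii)] The counit induces an isomorphism $R^1_\nr\bG_m(X)\iso\Pic^\tau(X)$.
\item[(iii)] The group $R^2_\nr\bG_m(X)$ is an extension
\[0\to D^1(X)\to R^2_\nr\bG_m(X)\to\Hom(\Griff_1(X),\Z)\to 0.\]
\item[(iv)] If $q\ge 3$, the group $R^q_\nr\bG_m(X)$ is an extension
\begin{multline*}
0\to\Ext(\NS_1(X,q-3),\Z)\to R^q_\nr\bG_m(X)\\
\to\Hom(\NS_1(X,q-2),\Z)\to 0.
\end{multline*}
\end{enumerate}
\end{Th}

In this statement, $\Pic^\tau(X)$ consists of the numerically trivial line bundles. If $A_1^\alg(X)$ and $N_1(X)$ are the groups of $1$-cycles modulo algebraic and numerical equivalence, then
\begin{align*}
\Griff_1(X)&=\Ker\big(A_1^\alg(X)\to N_1(X)\big),\\
D^1(X)&=\Coker\big(\Pic(X)\to\Hom(N_1(X),\Z)\big).
\end{align*}
The higher N\'eron--Severi groups of Ayoub and Barbieri-Viale \cite{ABV} are, as in \cite{KS},
\[\NS_1(X,r)=H_r\big(L\pi_0\uHom(\Z(1)[2],M(X))\big),\]
where $L\pi_0$ is left adjoint to the constant sheaf functor $D(\Ab)\to\DM^\eff$.

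We deduce Theorem \ref{T1} from a statement involving neither motives nor a topology. Let $\PST$ be the category of presheaves with transfers, and write $c(U,X)$ for the group of finite correspondences from $U$ to $X$. Let $G=\A^1-\{0\}$, with coordinate $t$. Define $Q_X\in\PST$ by
\[Q_X(U)=c(U\times G,X)/c(U\times\A^1,X).\]
This is Voevodsky's contraction of the presheaf represented by $X$.

\begin{Th}\label{T2}
Let $X$ be smooth and projective, and let $A$ be an abelian group, viewed as the presheaf of locally constant $A$-valued functions. Then
\[\Hom_\PST(Q_X,A)=0,\qquad \Ext^1_\PST(Q_X,A)\simeq\Hom(A_1^\alg(X),A).\]
\end{Th}

The idea is as follows. A single correspondence $G\to X$ always extends over $t=0$, so $Q_X(\Spec F)=0$. Because of this, an extension of $Q_X$ by $A$ is just a rule which attaches to each family of correspondences a function on its parameter space, up to a constant. When a family does not extend over $t=0$, the fibres of its closure acquire curves in $\{0\}\times X$, and their classes give such a rule. Perturbing the coordinate $t$ moves these curves out of $\{0\}\times X$, and shows that this rule is universal (Lemma \ref{pencil}).

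The passage from Theorem \ref{T2} to Theorem \ref{T1} follows Kahn and Sujatha: the triangle \eqref{triangle}, the use of cancellation and the universal coefficient argument for (iv) come from \cite{KS2,KS}; see also \cite{HK}. What changes is the way $1$-cycles enter. In \cite[\S 5.1]{KS}, the top cohomology sheaf of $\uHom(\Z(1)[2],M(X))$ is identified with a sheaf of Chow groups by a theorem of Huber and Kahn \cite[Th.~2.2]{HK}, which rests on duality and on the comparison of motivic cohomology with Chow groups. The largest constant quotient of this sheaf is then found by \cite[Th.~3.1.4]{ABV}, and the intersection pairing is traced through these identifications. Theorem \ref{T2}, whose proof needs only textbook intersection theory, replaces both results; the pairing is then identified by reduction to $\P^1$. Theorem \ref{T1} has recently been applied by Kumallagov \cite{Ku}, but we know of no earlier proof other than the original one.

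Our geometric devices have precedents. Cutting cycles by a pencil underlies the $s$-operation of Friedlander and Mazur \cite{FM}. Making a family of cycles finite over one factor is the role of the moving lemma of Friedlander and Lawson \cite{FL} in duality theorems; our perturbation is a very elementary case of that idea. The embedding used in Lemma \ref{functions} is modelled on the first step of Godement's resolution. No result of \cite{FM} or \cite{FL} is used.

\section{Some facts on motivic complexes}

Let $M:D(\PST)\to\DM^\eff$ be the functor given by the sheafified Suslin complex. It is triangulated and commutes with direct sums. For $U$ smooth we put $M(U)=M(\Z_\tr(U))$, so that $\Hom(M(U),K[q])=H^q(U,K)$. We have $\Z(1)[1]=\bG_m$ \cite[Th.~4.1]{MVW}.

If $U$ is smooth, then $H^q(U,A)=0$ for $A$ constant and $q>0$, while $H^1(U,\bG_m)=\Pic(U)$ and $H^q(U,\bG_m)=0$ for $q>1$. Besides these standard facts we use three results of Voevodsky. For $P\in\PST$ and $S$ smooth, let $P^S$ be the presheaf $U\mapsto P(U\times S)$.

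\begin{enumerate}
\item[(V1)] \emph{Gysin triangle} \cite[Th.~15.15]{MVW}. If $S$ is a smooth closed subvariety of codimension $c$ in a smooth $U$, the cone of $M(U-S)\to M(U)$ is $M(S)(c)[2c]$.
\item[(V2)] \emph{Cancellation} \cite[Cor.~4.10]{V}. For $K$ bounded above, the unit $K\to\uHom(\bG_m,K\otimes\bG_m)$ is an isomorphism.
\item[(V3)] For any sheaf with transfers $P$, the natural map $M(P^G/P)\to\uHom(\bG_m,M(P))$ is an isomorphism. This is a step in the proof of (V2); see the proof of \cite[Cor.~4.10]{V}.
\end{enumerate}

The next lemma is known from \cite{KS2}; we include its proof.

\begin{lemma}\label{birational}
A complex $K\in\DM^\eff$ is birational if and only if $\uHom(\bG_m,K)=0$. In that case $\sH^q(K)(U)=H^q(U,K)$ for all smooth $U$.
\end{lemma}

\begin{proof}
If $K$ is birational, then
\[H^*(U,K)=H^*(U\times\A^1,K)=H^*(U\times G,K)\]
for all $U$, which gives the vanishing since $M(G)=\Z\oplus\bG_m$. The converse follows from (V1), as one reaches any dense open subset by successively removing smooth closed subvarieties of positive codimension.

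If $K$ is birational, the additive presheaf $H^q(-,K)$ inverts dense open immersions. It therefore takes elementary Nisnevich squares to cartesian squares, so it is already a sheaf.
\end{proof}

\section{Two reductions}

\begin{prop}\label{sequence}
For $X$ smooth, we have $M(Q_X)\simeq\uHom(\bG_m,M(X))$, and there is a long exact sequence
\begin{multline*}
\dots\to R^q_\nr\bG_m(X)\to H^q(X,\bG_m)\\
\by{\delta}\Ext^q_\PST(Q_X,\Z)\to R^{q+1}_\nr\bG_m(X)\to\cdots
\end{multline*}
The first map is induced by the counit, and $\delta$ is natural for finite correspondences in $X$.
\end{prop}

\begin{proof}
With $P=\Z_\tr(X)$, we have an exact sequence
\[0\to P^{\A^1}/P\to P^G/P\to Q_X\to 0.\]
The functor $M$ kills the first term, because the homology presheaves of a Suslin complex are homotopy invariant \cite[Cor.~2.19]{MVW}. So (V3) gives the first assertion, naturally in $X$.

Complete the evaluation map to an exact triangle
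\begin{equation}\label{triangle}
M(Q_X)\otimes\bG_m\to M(X)\to B\by{+1}.
\end{equation}
By (V2), $\uHom(\bG_m,-)$ inverts the first arrow, so $B$ is birational by Lemma \ref{birational}. By the same lemma, the first term has no nonzero maps to birational complexes. Hence
\begin{align*}
R^q_\nr\bG_m(X)&=\Hom(M(X),R_\nr\bG_m[q])\\
&=\Hom(B,R_\nr\bG_m[q])=\Hom(B,\bG_m[q]).
\end{align*}
Now apply $\Hom(-,\bG_m[q])$ to \eqref{triangle}. By (V2), the first term contributes $\Hom(M(Q_X),\Z[q])$. It remains to note that
\begin{equation}\label{ext}
\Hom_{D(\PST)}(E,A[q])\iso\Hom(M(E),A[q])
\end{equation}
for all $E\in D(\PST)$ and all constant $A$. This holds for the projective generators $E=\Z_\tr(U)$, since $A$ has no higher cohomology on $U$, and hence in general.
\end{proof}

A correspondence $\gamma\in c(U',U)$ has a \emph{value} $\gamma(a)\in c(\Spec F,U)=Z_0(U)$ at each $a\in U'(F)$. It is determined by its values, because its components are disjoint over a dense open subset of $U'$.

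For an abelian group $A$, let $I_A(U)=\Hom(Z_0(U),A)$ be the group of all functions $U(F)\to A$. This is a presheaf with transfers containing $A$. Put $J_A=I_A/A$.

\begin{lemma}\label{functions}
If $X$ is smooth and projective, then $\Hom_\PST(Q_X,A)=0$ and $\Ext^1_\PST(Q_X,A)=\Hom_\PST(Q_X,J_A)$, naturally in $X$.
\end{lemma}

\begin{proof}
If a closed integral curve in $G\times X$ is finite over $G$, its closure in $\A^1\times X$ is proper and quasi-finite over $\A^1$. Thus $Q_X(\Spec F)=0$. A resolution of $Q_X$ by sums of representable presheaves therefore becomes, at $\Spec F$, a contractible complex of free abelian groups. As $\Hom_\PST(P,I_A)=\Hom(P(\Spec F),A)$, we get $\Ext^q_\PST(Q_X,I_A)=0$ for all $q$. Conclude with the exact sequence $0\to A\to I_A\to J_A\to 0$.
\end{proof}

Explicitly, a morphism $b:Q_X\to J_A$ attaches to each $Z\in c(U\times G,X)$, with $U$ smooth and connected, a function $b_Z:U(F)\to A$ modulo constants. It is additive in $Z$ and subject to two rules:
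\begin{enumerate}
\item[(a)] $b_Z$ is constant if $Z$ extends to a finite correspondence on $U\times\A^1$.
\item[(b)] For $\gamma\in c(U',U)$ with $U'$ connected, $b_{\gamma^*Z}(a)-b_Z(\gamma(a))$ is independent of $a\in U'(F)$.
\end{enumerate}
Here $\gamma^*Z=Z\circ(\gamma\times 1_G)$, and functions are extended linearly to $0$-cycles.

\section{Curves and pencils: proof of Theorem \ref{T2}}

In this section $X$ is smooth and projective, and $X_0=\{0\}\times X\subset\A^1\times X$ is identified with $X$. We construct a morphism $\beta:Q_X\to J_{A_1^\alg(X)}$ and show that the map
\begin{equation}\label{universal}
\Hom(A_1^\alg(X),A)\to\Hom_\PST(Q_X,J_A),\qquad\phi\mapsto\phi\beta,
\end{equation}
is bijective. With Lemma \ref{functions}, this proves Theorem \ref{T2}.

\subsection{The curves at $t=0$}
Let $S\subset\A^1\times X$ be closed, with $\dim(S-X_0)\le 1$. Every integral surface in $S$ lies in $X_0$. So discarding the curves not contained in $X_0$ defines a homomorphism
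\[\rho:CH_1(S)\to A_1^\alg(X),\]
compatible with enlarging $S$.

For $Z\in c(U\times G,X)$, let $\bar Z$ be its closure, a cycle on $U\times\A^1\times X$. For $a\in U(F)$, the refined pull-back $a^!\bar Z$ \cite[\S 6.2]{Fu} is a $1$-cycle class on the fibre of $|\bar Z|$ over $a$, and this fibre is a set $S$ as above. Put
\[\beta_Z(a)=\rho(a^!\bar Z).\]
If $U$ is a curve, the components of $\bar Z$ are flat over $U$, and $\beta_Z(a)$ is simply the class of the part of the fibre cycle lying in $X_0$.

\begin{lemma}\label{boundary}
The functions $\beta_Z$ define a morphism $\beta:Q_X\to J_{A_1^\alg(X)}$.
\end{lemma}

\begin{proof}
Additivity is clear. Rule (a) holds because, if $\bar Z$ is finite over $U\times\A^1$, its fibres over $U$ contain no curve of $X_0$.

For (b), let $\Delta$ be the diagonal of $U$, and let $\pi$ be the projection of $U'\times U\times\A^1\times X$ which forgets $U$. It is finite on $|\gamma|\times_U|\bar Z|$, so the class
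\[\xi=\pi_*\Delta^!(\gamma\times\bar Z)\]
is defined in the Chow group of $\pi(|\gamma|\times_U|\bar Z|)\cup(U'\times X_0)$. Away from $t=0$, this closed set is finite over $U'\times G$, and $\xi$ restricts to $\gamma^*Z$ by the definition of composition. Hence $\xi=\overline{\gamma^*Z}+\eta$, where $\eta$ is a cycle on $U'\times X_0$.

Let $a\in U'(F)$ and $\gamma(a)=\sum n_ia_i$. Refined pull-backs commute with proper push-forwards and with each other \cite[Th.~6.2 and 6.4]{Fu}, so $a^!\xi=\sum n_i\,a_i^!\bar Z$. Applying $\rho$, we get
\[\beta_Z(\gamma(a))=\beta_{\gamma^*Z}(a)+[a^!\eta].\]
The last term is independent of $a$, by the definition of algebraic equivalence \cite[\S 10.3]{Fu}.
\end{proof}

\subsection{Injectivity}
Let $C\subset X$ be a closed integral curve and $g=(g_0:g_1):C\to\P^1$ a finite morphism. Let $\Gamma_g\in c(\P^1,X)$ be the transpose of its graph, and put
\[Z_g=\Gamma_g\circ h,\qquad\text{where } h:\A^1\times G\to\P^1,\quad h(u,t)=(u:t).\]
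Define the \emph{jump} of a morphism $b:Q_X\to J_A$ along $g$ by
\[j(b,g)=b_{Z_g}(0)-b_{Z_g}(1)\in A.\]

The closure $\bar Z_g$ is the integral surface $tg_0=ug_1$ in $\A^2\times C$, a line bundle over $C$. Its fibre at $u=0$ consists of $\{0\}\times C$, with multiplicity one, and of some lines $\A^1\times\{x\}$. Its fibre at $u=1$ contains no curve of $X_0$. Therefore
\begin{equation}\label{jump}
j(\phi\beta,g)=\phi([C])
\end{equation}
for every $\phi:A_1^\alg(X)\to A$. Since every $C$ admits such a $g$, the map \eqref{universal} is injective.

\subsection{The perturbed pencil}
Fix $b:Q_X\to J_A$. Let $Y=\P^1\times X$, with projection $p:Y\to X$. Let $(y_0:y_1)$ be the coordinates on the first factor, in which $t\in\A^1$ is the point $(1:t)$. Choose a very ample line bundle $H$ on $Y$, and let $V$ be the affine space of pairs
\[v=(l,m)\in H^0(Y,H)\times H^0(Y,H\otimes\sO_{\P^1}(1)).\]
Say that $v$ is \emph{free} on a closed curve in $Y$, possibly reducible, if $l$ and $m$ have no common zero on it. A general $v$ is free on any given curve. If $v$ is free on an integral curve $C\subset X_0$, then $g=(y_0l:m)$ is a finite morphism $C\to\P^1$, and we set
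\[\phi_v(C)=j(b,g).\]
We extend $\phi_v$ linearly to the $1$-cycles of $X_0$ on whose support $v$ is free.

\begin{lemma}\label{pencil}
Let $T$ be a smooth connected curve and $W\subset T\times Y$ a closed integral surface dominating $T$. Assume that $Z=W\cap(T\times G\times X)$ is finite over $T\times G$ (it may be empty). Let $W_s^0$ be the part of the fibre cycle $[W_s]$ lying in $X_0$. Then
\[b_Z(s)-\phi_v(W_s^0)\]
has the same value for all $(s,v)\in(T\times V)(F)$ such that $v$ is free on $W_s$.
\end{lemma}

\begin{proof}
The surface $W$ is flat and projective over $T$. So the pairs in question are the $F$-points of a nonempty open subset $\Omega\subset T\times V$, which is smooth and connected. For $(s,v)\in\Omega(F)$ and $(u,t)\in\A^2(F)$, consider the section
\[\sigma=(ty_0-y_1)\,l-u\,m\]
of $H\otimes\sO_{\P^1}(1)$. For an irreducible component $D$ of $W_s$,
\begin{equation}\label{vanishing}
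\sigma|_D=0\quad\Longrightarrow\quad u=t=0\ \text{ and }\ D\subset X_0.
\end{equation}
Indeed, $l$ and $m$ both have zeros on $D$, by ampleness. At a zero of $l$ we have $m\ne 0$, which forces $u=0$. At a zero of $m$ we have $l\neq 0$, so $l|_D\ne 0$ and $D\subset\{t\}\times X$. The finiteness of $Z$ then gives $t=0$.

By \eqref{vanishing}, the divisor $\sigma=0$ on $(W\times_T\Omega)\times(\A^2-\{0\})$ is quasi-finite over $\Omega\times(\A^2-\{0\})$. Being proper, it is finite. Its push-forward by $p$ is thus a finite correspondence $E$ from $\Omega\times(\A^2-\{0\})$ to $X$, whose values are
\[E(s,v,u,t)=p_*\big(\dv(\sigma)\cdot[W_s]\big)\]
by \cite[Th.~6.2 and 6.4]{Fu} again. Restricting $E$ to $t\ne0$, we obtain a function $b_E(s,v,u)$ on $(\Omega\times\A^1)(F)$. We evaluate it on three kinds of slices by rule (b), identifying correspondences by their values.

\emph{The slice $u=1$.} Here $E$ is defined for all $t\in\A^1$. By (a), $b_E(s,v,1)$ is constant on $\Omega(F)$.

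\emph{The slice $u=0$.} Here $\sigma=(ty_0-y_1)l$, so
\[E(s,v,0,t)=Z(s,t)+p_*\big(\dv(l)\cdot[W_s]\big).\]
The last term is independent of $t$, so it extends over $t=0$. By (a), $b_E(s,v,0)-b_Z(s)$ is constant on $\Omega(F)$.

\emph{The slices with $(s,v)$ fixed.} Write $[W_s]=\sum n_DD$. Then $E$ restricts to $\sum n_DE_D$, where $E_D$ is the push-forward of the divisor $\sigma=0$ on $D\times\A^1\times G$. If $D\not\subset X_0$, then $E_D$ extends to a finite correspondence on $\A^2$ by \eqref{vanishing}, so $b_{E_D}$ is constant. If $D\subset X_0$, then $\sigma|_D=t\,y_0l-um$, so $E_D=Z_g$ with $g=(y_0l:m)$. Hence
\[b_E(s,v,0)-b_E(s,v,1)=\phi_v(W_s^0).\]

Comparing the three results proves the lemma.
\end{proof}

\subsection{Surjectivity}
We apply Lemma \ref{pencil} three times.

First let $W=T\times C$, with $C\subset X_0$ an integral curve. Then $Z=0$, so $\phi_v(C)$ does not depend on $v$. This defines a homomorphism $\phi:Z_1(X)\to A$.

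Next let $W\subset T\times X_0$ be any closed integral surface dominating $T$. Again $Z=0$, so $\phi([W_s])$ does not depend on $s$. The differences $[W_s]-[W_{s'}]$ generate the algebraically trivial $1$-cycles \cite[Ex.~10.3.2]{Fu}. Hence $\phi$ factors through $A_1^\alg(X)$.

Finally let $W$ be the closure in $T\times Y$ of an integral correspondence $Z\in c(T\times G,X)$. The class of $W_s^0$ is $\beta_Z(s)$, so $b_Z-\phi\beta_Z$ is constant. By additivity, $b$ and $\phi\beta$ agree on all smooth curves. Any two $F$-points of a smooth connected variety $U$ lie in the image of a smooth connected curve \cite[\S 6, Lemma]{Mu}. So rule (b) shows that $b_Z-\phi\beta_Z$ is constant for every $Z\in c(U\times G,X)$.

Thus $b=\phi\beta$, and Theorem \ref{T2} is proven.\qed

\section{Proof of Theorem \ref{T1}}

Proposition \ref{sequence} and Theorem \ref{T2} give $R^0_\nr\bG_m(X)=\bG_m(X)=F^*$, which is (i), and an exact sequence
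\begin{multline}\label{four}
0\to R^1_\nr\bG_m(X)\to\Pic(X)\\
\by{\delta}\Hom(A_1^\alg(X),\Z)\to R^2_\nr\bG_m(X)\to 0.
\end{multline}

\begin{lemma}\label{degree}
There is a sign $\epsilon$ such that $\delta(L)([C])=\epsilon\deg(L|_C)$ for every $L\in\Pic(X)$ and every closed integral curve $C\subset X$.
\end{lemma}

\begin{proof}
By birational and homotopy invariance, $R^q_\nr\bG_m$ has the same value on $\P^1$ as on $\Spec F$. This value is $0$ for $q>0$, by Proposition \ref{sequence} and the vanishing of $Q_{\Spec F}$. So for $\P^1$ the map $\delta$ of \eqref{four} is an isomorphism $\Z\to\Z$, that is, a sign $\epsilon$.

In general, choose a finite morphism $g:C\to\P^1$. Since $Z_g=\Gamma_g\circ Z_{\mathrm{id}_{\P^1}}$, formula \eqref{jump} and the naturality of $\delta$ give
\[\delta(L)([C])=j(\delta(L),g)=j(\delta(\Gamma_g^*L),\mathrm{id}_{\P^1})=\epsilon\deg\Gamma_g^*L.\]
If $\tilde C$ is the normalisation of $C$, then $\Gamma_g^*L$ is the norm of $L|_{\tilde C}$ along $\tilde C\to\P^1$, and so has degree $\deg(L|_C)$.
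\end{proof}

By Lemma \ref{degree}, $\Ker\delta=\Pic^\tau(X)$, which is (ii). As $N_1(X)$ is free of finite rank \cite[Ex.~19.1.4]{Fu}, the sequence
\begin{multline*}
0\to\Hom(N_1(X),\Z)\to\Hom(A_1^\alg(X),\Z)\\
\to\Hom(\Griff_1(X),\Z)\to 0
\end{multline*}
is exact. Dividing its first two terms by the image of $\Pic(X)$ gives (iii).

Finally, let $N=\uHom(\Z(1)[2],M(X))=M(Q_X)[-1]$. For $q\ge3$, Proposition \ref{sequence} and \eqref{ext} give
\[R^q_\nr\bG_m(X)\simeq\Hom(N,\Z[q-2])=\Hom_{D(\Ab)}(L\pi_0N,\Z[q-2]).\]
The universal coefficient sequence for the complex $L\pi_0N$ is (iv).\qed

\section{Remarks}

(1) The equality $\NS_1(X,0)=A_1^\alg(X)$, which is an input in \cite{KS}, is a consequence of Theorem \ref{T2}. Indeed, \eqref{ext} gives
\[\Hom_{D(\Ab)}(L\pi_0N,A[r])=\Ext^{r+1}_\PST(Q_X,A).\]
Taking $A=\Q/\Z$ shows that $\NS_1(X,r)=0$ for $r<0$. The case $r=0$ and Yoneda's lemma then give the equality. In particular, the first term of Theorem \ref{T1} (iv) for $q=3$ is $\Ext(A_1^\alg(X),\Z)$.

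(2) The paper \cite{KS} contains further results, notably on the sheaf $\mathcal{K}_2$, which we have not revisited. To treat $\mathcal{K}_2$ in the same way, one would need a version of Theorem \ref{T2} for extensions of sheaves, with $\bG_m$ in place of $A$.

\end{document}
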